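# Landau-Zener Transitions in Chains with a Cubic Coupling Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the complete scattering matrix, phases included, of finite Landau-Zener (LZ) chains whose squared couplings are a cubic polynomial of the site index. The amplitudes are affine $q$-Krawtchouk polynomials. This solves the swept conversion between molecular and atomic condensates, with depletion, for every initial Fock state. The solution extends to a family of unequally spaced slopes. We also prove a converse: with these slopes, no other chain has a scattering matrix that is real, up to phases of the states, at all sweep rates. As an application, we derive a scaling law for the full distribution of defects produced from an excited state.

## I. Introduction

A multistate LZ model is a Schrödinger equation

$$i\dot\psi=(\hat A+\hat Bt)\psi \tag{1}$$

with constant Hermitian matrices $\hat A$ and $\hat B$, where $\hat B$ is diagonal. One asks for the amplitude $S_{mn}$ to end in the basis state $m$ at $t\to+\infty$ after starting in the state $n$ at $t\to-\infty$, and for the probability $P_{n\to m}=|S_{mn}|^2$. In a *chain*, all levels cross at one point and only neighbors interact:

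$$i\dot a_n=\beta_nt\,a_n+\gamma_na_{n-1}+\gamma_{n+1}a_{n+1},\qquad n=0,\dots,N. \tag{2}$$

We take $\beta_0<\dots<\beta_N$ and $\gamma_1,\dots,\gamma_N>0$, with $\gamma_0=\gamma_{N+1}=0$. The LZ parameters of the bonds are

$$\lambda_n=\frac{\gamma_n^2}{\beta_n-\beta_{n-1}},\qquad \lambda_0=\lambda_{N+1}=0. \tag{3}$$

Few chains have been solved completely. They include Majorana's spin in a linearly changing field [1], the three-state chain [2], and the uniform infinite chain [3]. Sinitsyn [4] added two semi-infinite chains, with $\lambda_n\propto n$ and $\lambda_n\propto n^2$, and conjectured that $P_{n\to m}=P_{m\to n}$ in any chain. That symmetry has since been proved [5,6]. In all the long chains on this list, $\lambda_n$ is at most quadratic in $n$ and the Heisenberg equations are linear. For general chains, exact constraints [6] and fourth-order perturbation theory [7] are available.

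The strongest results on a nonlinear chain come from the driven Tavis-Cummings model. Sinitsyn and Li [8] treated it by the independent crossing rule, which was later justified by integrability [9]. Its degenerate limit is a chain with cubic $\lambda_n$. For this chain, Refs. [8,10] give the probabilities of transitions from the two *end* sites, and Ref. [11] gives the phase of the end-to-end amplitude. Transitions between interior sites were worked out for short chains [8,12]. The method of Ref. [8] can be iterated in principle, but it requires sums over paths in a model with $2^N$ states. To our knowledge, no closed formula for the interior of the matrix has been found.

Here we determine all amplitudes, for any $N$, in two models.

**Model-A: Cubic Coupling Law**

$$\beta_n=\beta n,\qquad \lambda_n=n(N+1-n)\,u_n,\qquad u_n=u+(n-1)v. \tag{4}$$

**Model-B: Unequally Spaced Slopes**

$$\beta_n=\frac{\beta n}{1+\delta n},\qquad \lambda_n=n(N+1-n)\,u_n. \tag{5}$$

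The parameters are real and obey only $\beta>0$, $\delta>-1/N$ and $u_1,\dots,u_N>0$. The $\lambda_n$ in (4) is the most general polynomial of degree at most three that vanishes at both ends of the chain.

Model-A describes the passage of a condensate through a Feshbach resonance [11]:

$$\hat H=-\beta t\,\hat b^+\hat b+\gamma\,(\hat b\,\hat a^+\hat c^++\hat b^+\hat a\,\hat c). \tag{6}$$

Let $|n\rangle$ contain $N-n$ molecules in the mode $\hat b$, together with $n+Q$ and $n$ atoms in the modes $\hat a$ and $\hat c$, where $Q\ge0$. Then (6) becomes (4) with $v=g^2$ and $u=(Q+1)g^2$, where $g^2=\gamma^2/\beta$. Dissociation into identical atoms corresponds to $u=v/2$ or $u=3v/2$. The two models of Ref. [4] arise when one of the fields is replaced by a c-number.

Sections II and III contain the solutions of Model-A and Model-B, with the main result in Eqs. (22)–(24). Section IV applies them to the statistics of defects, and Section V concludes. Appendix A proves that, among all chains with the slopes (5), the cubic law is equivalent to the reality of the scattering matrix at all sweep rates.

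## II. Transition probabilities in Model-A

We will represent solutions by integrals of the Selberg type. Such integrals are known to obey tridiagonal equations, by Aomoto's integration by parts [13–15], and related integrals solve the driven Tavis-Cummings model [16]. Comparing solutions by deforming contours goes back to Dotsenko and Fateev [17]. For the Fuchsian analog of our problem, this leads to $q$-Racah polynomials [18]. Our task is to find the contours that represent incoming and outgoing LZ states.

*Asymptotic amplitudes.* We need to define $\hat S$ also for slightly non-Hermitian equations. Let the slopes in (1) be real and distinct, and let $\hat A$ be any complex matrix with zero diagonal. Substitute $\psi=(1+\hat X_1/t+\dots+\hat X_r/t^r)\chi$. Since $[\hat B,\cdot\,]$ is invertible on off-diagonal matrices, the $\hat X_j$ can be chosen successively to make the equation for $\chi$ diagonal up to $O(|t|^{-r})$. For $r=2$, its matrix is ${\rm diag}(\beta_nt+i\rho_n/t)+O(t^{-2})$, where

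$$i\rho_n=\sum_{m\ne n}\frac{A_{nm}A_{mn}}{\beta_n-\beta_m}. \tag{7}$$

The functions $e^{i\beta_nt^2/2}|t|^{-\rho_n}\chi_n$ then obey a linear system with coefficients $O(|t|^{\theta-2})$, where $\theta=\max_{m,n}{\rm Re}(\rho_m-\rho_n)$. If $\theta<1$, these coefficients are integrable. Hence the limits

$$c_n^\pm=\lim_{t\to\pm\infty}e^{i\beta_nt^2/2}|t|^{-\rho_n}\psi_n(t) \tag{8}$$

exist, locally uniformly in $\hat A$, and either vector $c^\pm$ determines the solution. The relation $c^+=\hat Sc^-$ defines $\hat S$ as an analytic function of $\hat A$ in the region $\theta<1$.

For the Hermitian chain (2), $\rho_n=i(\lambda_{n+1}-\lambda_n)$ and $\hat S$ is unitary. Let $\hat\Theta={\rm diag}((-1)^n)$. If $a(t)$ is a solution, so is $\hat\Theta a(-t)$. This gives $\hat\Theta\hat S\hat\Theta=\hat S^{-1}$, which is the known symmetry [5,6]

$$S_{mn}=(-1)^{m+n}S_{nm}^*. \tag{9}$$

*Integral solutions.* Rescale time so that $\beta=1$, and put $s=\omega t$ with $\omega=e^{i\pi/4}$. Introduce the weight

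$$W=\prod_{j=1}^N|x_j|^{\alpha}e^{-(x_j-s)^2/2}\prod_{i<j}|x_i-x_j|^{2\kappa}. \tag{10}$$

Let $f_n(x)$ be the average of $1/(x_{j_1}\cdots x_{j_n})$ over all $n$-element sets of indices, with $f_0=1$. For $r=0,\dots,N$, define a vector $\Psi_r(s)$ with components

$$M_n=\int_{x_1<\dots<x_r<0<x_{r+1}<\dots<x_N}Wf_n\,d^Nx. \tag{11}$$

By symmetry, $M_n=\langle h\rangle$ with $h=1/(x_1\cdots x_n)$. Here the brackets mean integration with the weight $W/N!$ over all points that have exactly $r$ negative coordinates. Differentiation gives

$$\frac{dM_n}{ds}=nM_{n-1}-nsM_n+\sum_{j>n}\langle(x_j-s)h\rangle .$$

Suppose first that ${\rm Re}\,\alpha>0$ and ${\rm Re}\,\kappa>0$. For $j>n$, integration by parts in $x_j$ has no boundary terms, so

$$\langle(x_j-s)h\rangle=\Big\langle\Big(\frac{\alpha}{x_j}+\sum_{i\ne j}\frac{2\kappa}{x_j-x_i}\Big)h\Big\rangle .$$

Terms with $i>n$ vanish by antisymmetry. For $i\le n$, symmetrization in $x_i$ and $x_j$ replaces $1/[x_i(x_j-x_i)]$ by $1/(2x_ix_j)$, so each such term equals $\kappa M_{n+1}$. Therefore

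$$\frac{dM_n}{ds}=-nsM_n+nM_{n-1}+(N-n)(\alpha+n\kappa)M_{n+1}. \tag{12}$$

By dominated convergence, (12) also holds at ${\rm Re}\,\kappa=0$.

For $\alpha=iu$ and $\kappa=iv$, the system (12) turns into Model-A under the substitution

$$a_n=d_nM_n,\qquad d_n/d_{n-1}=e^{-3\pi i/4}\sqrt{\lambda_n}/n. \tag{13}$$

To keep the integrals convergent, we work with

$$\alpha=\epsilon+iu,\qquad\kappa=iv,\qquad0<\epsilon<1/(2N),$$

and let $\epsilon\to0$ only in the scattering matrix. For the system (12), Eq. (7) gives

$$\rho_n=\alpha(N-2n)+2\kappa n(N-n)-\kappa n(n-1). \tag{14}$$

Thus $\theta=2N\epsilon<1$, and this limit is legitimate.

We will write $q=e^{2\pi i\kappa}$, $p^{1/2}=e^{i\pi\alpha}$, and

$$(z)_n=\prod_{j=0}^{n-1}(1-zq^j),\qquad {n\brack j}=\frac{(q)_n}{(q)_j(q)_{n-j}},$$

with ${n\brack j}=0$ for $j>n$. Formulas at $q=1$ are understood as limits.

*Outgoing states.* Split the variables into two groups,

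$$y_1<\dots<y_n<0,\qquad z_j=\xi_j+\zeta,\quad\xi_1<\dots<\xi_{N-n},$$

where the $\xi_j$ are real and ${\rm Im}\,\zeta>0$. In (10), replace $|z_j|^\alpha$ and $|z_j-y_i|^{2\kappa}$ by the principal branches of $z_j^\alpha$ and $(z_j-y_i)^{2\kappa}$. Let $\Phi_n(s)$ be the vector whose $m$-th component is the integral of $Wf_m$ over $y$ and $\xi$.

This integral is holomorphic in $\zeta$ and is unchanged by real shifts of $\zeta$. Hence it does not depend on $\zeta$, and we can evaluate it in two ways.

First, let $\zeta\to i0$. The singularities $|\xi_j|^{\epsilon-1}$ are integrable, so the limit can be taken under the integral. Each negative $z_j$ supplies a factor $p^{1/2}$, and each pair with $z_j<y_i$ supplies a factor $q$. Suppose that $r-n$ of the $z_j$ are negative. Summing these powers of $q$ over all ways to interleave them with the $y_i$ gives ${r\brack n}$, the generating function of inversions in a binary word. Thus

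$$\Phi_n=\sum_{r=n}^Np^{(r-n)/2}{r\brack n}\Psi_r. \tag{15}$$

In particular, $\Phi_n$ solves (12).

Second, for $t\ge1$, choose $\zeta=s$ and set $y_i=-\eta_i/t$. The Gaussian factors become

$$e^{-int^2/2}\prod_ie^{-\omega\eta_i-\eta_i^2/(2t^2)}\prod_je^{-\xi_j^2/2}.$$

The power factors and the Jacobian scale as $t^{\rho_n-n}$. Since $|z_j|\ge t/\sqrt2$, we have

$$|f_m|\le{\rm const}\cdot t^{\,n-|m-n|}\prod_i(1+1/\eta_i),$$

while $t^{-n}f_n\to(-1)^n/[\binom Nn\eta_1\cdots\eta_n]$. After these powers of $t$ are removed, the integrand is bounded by a constant times the integrable function

$$\prod_i\eta_i^\epsilon(1+1/\eta_i)e^{-\eta_i/\sqrt2}\prod_j(1+|\xi_j|)^\epsilon e^{-\xi_j^2/2}.$$

Components with $m\ne n$ are therefore $O(t^{{\rm Re}\rho_n-1})$. They do not contribute to (8), because $\theta<1$. For $m=n$ we apply dominated convergence. The result is that $\Phi_n$ has $c_m^+=C_n\delta_{mn}$, with

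$$C_n=\frac{(-1)^n\omega^{\rho_n}}{N!}\,I_n\,G_{N-n}. \tag{16}$$

Here the factor $\omega$ has been scaled out of the $\eta$-integral. The remaining factors are the Laguerre-Selberg and Mehta integrals [19], in which $\Delta$ is the Vandermonde product:

$$I_n=\int_{\mathbb R_+^n}|\Delta(\eta)|^{2\kappa}\prod_i\eta_i^{\alpha-1}e^{-\eta_i}d\eta_i=\prod_{j=1}^n\frac{\Gamma(\alpha+(j-1)\kappa)\Gamma(1+j\kappa)}{\Gamma(1+\kappa)},$$

$$G_n=\int_{\mathbb R^n}|\Delta(\xi)|^{2\kappa}\prod_je^{-\xi_j^2/2}d\xi_j=(2\pi)^{n/2}\prod_{j=1}^n\frac{\Gamma(1+j\kappa)}{\Gamma(1+\kappa)}.$$

Consequently,

$$\frac{C_n}{C_{n-1}}=-\omega^{\rho_n-\rho_{n-1}}\frac{\Gamma(\alpha+(n-1)\kappa)\,\Gamma(1+n\kappa)}{\sqrt{2\pi}\,\Gamma(1+(N+1-n)\kappa)}. \tag{17}$$

This ratio has a finite nonzero limit at $\epsilon\to0$, since $u_n>0$.

*Incoming states.* The solution $\Phi_n^-(s)=(-1)^n\hat\Theta\Phi_n(-s)$ has $c_m^-=C_n\delta_{mn}$. We now expand it in outgoing states. The change $x\to-x$ in (11) shows that $\hat\Theta\Psi_r(-s)=\Psi_{N-r}(s)$. The $q$-binomial theorem [20],

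$$(z)_n=\sum_{j=0}^n(-z)^jq^{\binom j2}{n\brack j}, \tag{18}$$

taken at $z=1$, inverts (15):

$$\Psi_j=\sum_{m\ge j}(-p^{1/2})^{m-j}q^{\binom{m-j}2}{m\brack j}\Phi_m .$$

Together, these facts give $\Phi_n^-=\sum_mT_{mn}\Phi_m$, where

$$T_{mn}=(-1)^np^{(N-m-n)/2}\sum_{j=0}^m(-p)^{m-j}q^{\binom{m-j}2}{m\brack j}{N-j\brack n}. \tag{19}$$

To make the symmetry in $m$ and $n$ visible, insert the $q$-Chu-Vandermonde sum [20],

$${N-j\brack n}={N\brack n}\sum_{l=0}^j\frac{(q^{-j})_l(q^{-n})_l}{(q)_l(q^{-N})_l}q^l,$$

and use ${m\brack j}(q^{-j})_l=(q^{-m})_l\,q^{(m-j)l}{m-l\brack m-j}$. By (18), the sum over $j$ then gives $(pq^l)_{m-l}=(p)_m/(p)_l$. Hence

$$T_{mn}=(-1)^np^{(N-m-n)/2}(p)_m{N\brack n}K_{mn}, \tag{20}$$

$$K_{mn}=\sum_{l=0}^{\min(m,n)}\frac{(q^{-m})_l\,(q^{-n})_l}{(q)_l\,(p)_l\,(q^{-N})_l}\,q^l. \tag{21}$$

The sum (21) is the affine $q$-Krawtchouk polynomial ${}_3\phi_2(q^{-m},q^{-n},0;p,q^{-N};q,q)$ [21].

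*The scattering matrix.* Now let $\epsilon\to0$, so that

$$p=e^{-2\pi u},\qquad q=e^{-2\pi v}.$$

For the amplitudes $a_n$, we have $S_{mn}=T_{mn}D_m/D_n$ with $D_n=d_nC_n$. Applying (9) to $S_{n0}$ gives $|D_n/D_0|^2={N\brack n}/(p)_n$. The phase $\varphi_n$ of $D_n/D_0$ follows from (13) and (17). We arrive at

$$S_{mn}=(-1)^ne^{i(\varphi_m-\varphi_n)}\left(p^{N-m-n}{N\brack m}{N\brack n}(p)_m(p)_n\right)^{1/2}K_{mn}, \tag{22}$$

$$\varphi_n=\frac{\pi n}4+\sum_{j=1}^n\arg\frac{\Gamma(iu_j)\,\Gamma(1+ijv)}{\Gamma(1+i(N+1-j)v)}. \tag{23}$$

The probability of a transition between any two sites is therefore

$$\boxed{P_{n\to m}=p^{N-m-n}{N\brack m}{N\brack n}(p)_m\,(p)_n\,K_{mn}^2.} \tag{24}$$

With $[k]=(1-q^k)/(1-q)$, the simplest cases are

$$\begin{aligned}
P_{0\to m}&=p^{N-m}{N\brack m}(p)_m,\\
P_{1\to m}&=P_{0\to m}\,\frac{([N-m]-p[N])^2}{p(1-p)[N]},\\
P_{1\to1}&=p^{N-2}\,([N-1]-p[N])^2.
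\end{aligned} \tag{25}$$

The first line is the distribution of Ref. [10], now proved without the independent crossing rule. As an independent check, (22) gives $S_{00}S_{11}+P_{0\to1}=(pq)^{N-1}=e^{-\pi\lambda_2}$. This is the second hierarchy constraint of Ref. [6].

At $v=0$, the sum (21) becomes ${}_2F_1(-m,-n;-N;1/(1-p))$, which gives Majorana's solution. The two results of Ref. [4] appear at $N\to\infty$:

- For $u=g^2/N$ and $v=0$, we have $\lambda_n\to g^2n$. With $y=2\pi g^2$ and $m\ge n$, Eq. (24) tends to $e^{-y}y^{m-n}(n!/m!)[L_n^{m-n}(y)]^2$, where $L_n^k$ is a Laguerre polynomial.
- For $u=v=g^2/N$, we have $\lambda_n\to g^2n^2$. With $x=e^{-2\pi g^2}$, Eq. (24) tends to $x(1-x)^{m+n}[{}_2F_1(-m,-n;1;x/(x-1))]^2$. These are the squared Taylor coefficients of the generating function found in Ref. [4].

## III. Transition probabilities in Model-B

Model-B requires no new integrals. We show that the probabilities in *any* chain (2) are unchanged by a fractional linear change of slopes at fixed $\lambda_n$. Such an action of linear canonical transformations is known in the theory of irregular differential equations [22]. We give a direct proof on the real time axis.

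Consider the operator $\hat U_\tau=\exp(-\tfrac i2\tau\,\partial_t^2)$. It acts on tempered distributions, and so on the bounded functions $a_n(t)$. Assume that all $\sigma_n=1+\tau\beta_n$ are positive. Since

$$\hat U_\tau(i\partial_t-\beta_nt)\hat U_\tau^{-1}=i\sigma_n\partial_t-\beta_nt,$$

the functions $\tilde a_n=\sqrt{\sigma_n}\,\hat U_\tau a_n$ solve a chain with

$$\tilde\beta_n=\frac{\beta_n}{\sigma_n},\qquad\tilde\gamma_n=\frac{\gamma_n}{\sqrt{\sigma_n\sigma_{n-1}}},\qquad\tilde\lambda_n=\lambda_n. \tag{26}$$

To find their asymptotics, use the diagonalization of Section II with $r=4$. It gives

$$a_n(t)=\sum_me^{-i\beta_mt^2/2}h_{nm}(t)+w_n(t),$$

where $w_n=O(|t|^{-3})$ and $\dot w_n=O(t^{-2})$. Each $h_{nm}$ is smooth. At large $\pm t$, it equals $|t|^{\rho_m}$ times a polynomial in $1/t$ with constant term $\delta_{nm}c_m^\pm$.

The terms of the sum transform according to

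$$\hat U_\tau\big[e^{-i\beta_mt^2/2}h\big](t)=\sigma_m^{-1/2}e^{-i\tilde\beta_mt^2/2}\,(\hat U_{\tau/\sigma_m}h)(t/\sigma_m). \tag{27}$$

This identity is a Gaussian integral for $h=e^{ikt}$, and it extends to tempered $h$ by Fourier transformation.

Both $w_n$ and $\ddot h_{nm}$ belong to the Sobolev space $H^1(\mathbb R)$. Its elements vanish at infinity, and $\hat U_\tau$ is unitary on it. Thus $\hat U_\tau w_n$ vanishes at infinity, and so does

$$\hat U_{\tau}h_{nm}-h_{nm}=-\frac i2\int_0^{\tau}\hat U_{\tau'}\ddot h_{nm}\,d\tau'$$

for any $\tau$. It follows from (27) that

$$\tilde a_n(t)=c_n^\pm\,e^{-i\tilde\beta_nt^2/2}|t/\sigma_n|^{\rho_n}+o(1),\qquad t\to\pm\infty .$$

Therefore

$$\tilde S_{mn}=\sigma_m^{-\rho_m}S_{mn}\,\sigma_n^{\rho_n}. \tag{28}$$

The exponents $\rho_n$ are imaginary, so only the phases of the states change.

Taking $\beta_n=\beta n$ and $\tau=\delta/\beta$, we conclude that **Eqs. (22) and (24) hold for Model-B**. After the time scale is restored, the phases (23) become

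$$\varphi_n+(\lambda_{n+1}-\lambda_n)\ln\frac{\sqrt\beta}{1+\delta n}. \tag{29}$$

At $N=2$, Model-B is the general three-state chain with ordered slopes [2], up to a common shift of the slopes. It extends that model to any length while retaining all four of its parameters.

## IV. Application to dynamic phase transitions

For the Hamiltonian (6), put $\nu=2\pi\gamma^2/\beta$, so that $q=e^{-\nu}$ and $p=q^{Q+1}$. Equation (24) gives the outcome of the sweep for every Fock state and every rate. It covers both directions of the sweep, since $a\to\hat\Theta a^*$ reverses the signs of all slopes.

Consider a large molecular condensate that is initially accompanied by $n$ atomic pairs. The $f=N-m$ molecules that survive the passage are defects of the atomic phase. Taking $N\to\infty$ in (24) at fixed $\nu$, $n$ and $f$, we find

$$\mathcal P_n(f)=\frac{p^{f-n}(p)_\infty(p)_n}{(q)_f\,(q)_n}\left[\sum_{l=0}^n\frac{(q^{-n})_l\,q^{(f+1)l}}{(q)_l\,(p)_l}\right]^2. \tag{30}$$

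This regime is outside the reach of the models of Ref. [4], because almost the whole condensate is converted.

Next let $\nu\to0$ with $y=q^f/\nu$ fixed. Then $(q^{f+1})_\infty\to e^{-y}$, $(q)_Q\simeq\nu^QQ!$ and $(p)_n/(q)_n\to\binom{n+Q}{n}$. The sum in (30) tends to $L_n^Q(y)/\binom{n+Q}{n}$. Hence

$$f=\frac1\nu\ln\frac1{\nu y},\qquad\frac{\mathcal P_n(f)}{\nu y}\to\frac{n!}{(n+Q)!}\,y^Qe^{-y}\,[L_n^Q(y)]^2. \tag{31}$$

Neighboring values of $f$ are separated by $|\Delta y|\simeq\nu y$, so the last expression is the limiting probability density of $y$. It does not depend on the sweep rate.

The leading law $f\simeq\nu^{-1}\ln\nu^{-1}$ was known for the ground state [10]. Equation (31) shows that it holds for any fixed number of initial pairs. The fluctuations, of order $1/\nu$, retain this number: their density has exactly $n$ interference zeros at $y>0$.

The reaction (6) also realizes a known object of three-dimensional integrability, namely the solution $R$ of the tetrahedron equation found in Refs. [23]. Its elements $R^{\mathbf m}_{\mathbf n}$ vanish unless $m_1+m_2=n_1+n_2$ and $m_2+m_3=n_2+n_3$. In our notation, they then equal [24] $q^{(n_1n_3+m_2)/2}$ times the coefficient of $\zeta^{m_2}$ in

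$$\frac{(-q^{1+(m_1+m_3)/2}\zeta)_\infty\,(-q^{-(n_1+n_3)/2}\zeta)_\infty}{(-q^{(m_1-m_3)/2}\zeta)_\infty\,(-q^{(m_3-m_1)/2}\zeta)_\infty}.$$

Take $\mathbf n=(n+Q,N-n,n)$, $\mathbf m=(m+Q,N-m,m)$ and $\zeta=-q^{Q/2}z$. The ratio reduces to $(q^{-n}z)_n/(q^Qz)_{m+1}$. Expand it using (18) and $1/(z)_{m+1}=\sum_k{m+k\brack m}z^k$. Comparison with (19) gives $R^{\mathbf m}_{\mathbf n}=(-1)^{N-n}T_{nm}$, and hence

$$P_{n\to m}=R^{\mathbf m}_{\mathbf n}R^{\mathbf n}_{\mathbf m}. \tag{32}$$

## V. Conclusions

We obtained every scattering amplitude of finite LZ chains with a cubic coupling law, for equally spaced slopes and for their fractional linear deformations. One formula contains Majorana's solution, the ordered three-state chain and the known Tavis-Cummings distributions. Both solutions of Ref. [4] are its limits. It also gives the exact statistics of atom-molecule conversion from any Fock state.

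The amplitudes (22) are real up to phases of the states. Appendix A shows that, for these slopes, every other choice of couplings destroys this property. That result does not exclude closed formulas of another kind, and it leaves open the classification for other slopes.

## Appendix A: Reality of the scattering matrix in linear chains

Call $\hat S$ *real up to phases* if it becomes real after multiplication on the left and on the right by diagonal unitary matrices. This is the form produced by the independent crossing rule on a bipartite graph of couplings. There, each turn contributes an imaginary factor, and the end points of a path fix the parity of the number of turns.

Consider a chain with the slopes (5) and LZ parameters $g^2\lambda_n$, where $\lambda_1,\dots,\lambda_N$ are now *arbitrary* positive numbers. Changing $g$ is equivalent to changing the sweep rate. We prove the following alternative.

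*If $\lambda_n$ has the form (4), then $\hat S$ is real up to phases for all $g$. Otherwise, this happens for at most finitely many $g$ in any bounded interval.*

The first statement is Eq. (22). Every chain with $N\le2$ has the form (4), so let $N\ge3$. By Section III, we may assume $\beta_n=n$. For $0\le n\le N-3$, define

$$Y_n=\frac{S_{n+3,n}\,S_{n+2,n+2}\,S_{n+1,n+1}}{S_{n+3,n+2}\,S_{n+2,n+1}\,S_{n+1,n}}. \tag{A1}$$

This ratio is invariant under rescaling of rows and columns. It is therefore real whenever $\hat S$ is real up to phases.

The same invariance lets us compute $Y_n$ from the interaction-picture evolution over $[-T,T]$, followed by the limit $T\to\infty$. By (8), after the leading powers of $g$ are cancelled, the convergence is uniform for small complex $g$. Thus the Taylor coefficients converge as well.

In the Dyson series, a step across the bond $k$ at time $t$ has the weight $-ig\sqrt{\lambda_k}\,e^{\pm it^2/2}$, with the plus sign for an upward step. The time integral for a path depends only on its sequence of upward and downward steps. The shortest paths give $Y_n=1/6$. At the next order, one bond is crossed two more times. Hence

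$$Y_n=\frac16\Big[1+g^2\sum_{j=0}^4\mu_j\lambda_{n+j}+O(g^4)\Big], \tag{A2}$$

where the five numbers $\mu_j$ are independent of $n$, $N$ and the couplings.

For Model-A, $Y_n$ is real. As functions of $j=0,\dots,4$, the sequences $\lambda_{n+j}$ of Model-A with $n=0$ and $N=3,4$ span $j$, $j^2$ and $j^3$. Those with $n=1$ and $N=4,5$ also supply $j+1$. So the vector ${\rm Im}\,\mu_j$ annihilates all cubic polynomials, which forces

$${\rm Im}\,(\mu_0,\dots,\mu_4)=(1,-4,6,-4,1)\,{\rm Im}\,\mu_4. \tag{A3}$$

It remains to show that ${\rm Im}\,\mu_4\ne0$. At finite $T$, define

$$Z=\int_{-T}^Te^{it^2/2}dt,\qquad F(t)=\frac1Z\int_{-T}^te^{it'^2/2}dt'.$$

To the order considered, $\lambda_{n+4}$ enters only $S_{n+3,n}$ and $S_{n+3,n+2}$. In both, the path reaches the site $n+3$ at some time $t$, visits $n+4$, and returns. This excursion contributes the factor $g^2\lambda_{n+4}E(t)$, where

$$E(t)=-|Z|^2\int_t^T(1-F^*)\,dF .$$

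The normalized weight of the arrival time is $d(F^3)$ in the first amplitude and $dF$ in the second. Integrating by parts, we get

$$\mu_4(T)=\int E\,d(F^3-F)=|Z|^2\int(F-F^3)(1-F^*)\,dF .$$

The function $w=F-\tfrac12$ is odd in $t$, and $dF/dt$ is even. The even part of $(F-F^3)(1-F^*)$ is $(\tfrac14-w^2)(\tfrac34-ww^*)$. One more integration by parts gives

$$\mu_4(T)=|Z|^2\Big[\frac18-\frac14\int F^2(1-F)^2\,dF^*\Big]. \tag{A4}$$

We have $|F(1-F)|\le{\rm const}/(1+|t|)$ uniformly for large $T$. We can therefore set $T=\infty$, with $Z=\omega\sqrt{2\pi}$ and $dF^*=\omega e^{-it^2/2}dt/\sqrt{2\pi}$.

The integrand in (A4) is then an even entire function of $t$. It is $O(|t|^{-2})$ in the sector $0\le\arg t\le\pi/4$, because $1-F=O(e^{it^2/2}/t)$ there. So we may rotate the contour to $t=\omega x$ with real $x$. On this line, $F$ is the normal distribution function $\mathcal N(x)$, and $dF^*$ becomes $ie^{x^2/2}dx/\sqrt{2\pi}$. Thus ${\rm Im}\,\mu_4=-\mathcal C$, where

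$$\mathcal C=\sqrt{\frac\pi8}\int_{-\infty}^\infty\mathcal N(x)^2\,[1-\mathcal N(x)]^2e^{x^2/2}\,dx>0 .$$

Combining this with (A2) and (A3), we obtain

$$\arg Y_n=-\mathcal Cg^2\,(\lambda_n-4\lambda_{n+1}+6\lambda_{n+2}-4\lambda_{n+3}+\lambda_{n+4})+O(g^4). \tag{A5}$$

If all these fourth differences vanish, then $\lambda_0,\dots,\lambda_{N+1}$ are values of a polynomial of degree at most three. That polynomial vanishes at $0$ and $N+1$, so it has the form (4).

Otherwise, some $Y_n$ is not real at small $g>0$. Multiply its numerator by the complex conjugate of its denominator and take the imaginary part. The result is a real analytic function of $g$ on the whole real axis, and it is not identically zero. It has finitely many zeros in any bounded interval, and $\hat S$ can be real up to phases only at these zeros. This completes the proof.
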